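\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{lm}[df]{Lemma}
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{co}[df]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\e}{\varepsilon}
\newcommand{\conv}{\operatorname{co}}
\renewcommand{\bar}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Non-convex multi--time Hamilton--Jacobi equations]{On the existence of viscosity solutions\\ of non-convex multi--time Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two $C^1$ Hamiltonians which are, up to sign, coercive, one of them being superlinear. We prove that the multi--time Hamilton--Jacobi equation has a viscosity solution for every initial datum if and only if the Hamiltonians are in involution and their Jensen gaps in the momentum never have opposite signs. No convexity is assumed. We also extend the rigidity theorem of Davini and Zavidovique to continuous Hamiltonians, with no involution hypothesis.
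\end{abstract}

\maketitle

\section*{Introduction}

A continuous function $H$ on $\T^n\times\R^n$ gives rise to the evolution equation
$$
\partial_tu+H(x,D_xu)=0\qquad\hbox{in $(0,+\infty)\times\T^n$}.
$$
Classical solutions break down in finite time. They can be continued as \emph{viscosity solutions}, following Crandall and Lions \cite{CL83}, or as \emph{variational solutions}, following Chaperon, Sikorav and Viterbo. The two continuations agree when $H$ is convex in the momentum $p$. In general the first is obtained by iterating the second \cite{wei}. Roos \cite{roos} showed that they do differ for every Hamiltonian $H(p)$ with bounded Hessian which is neither convex nor concave.\smallskip

Given a second Hamiltonian $G$, one may try to run both evolutions at once. This leads to the \emph{multi--time Hamilton--Jacobi equation}
\begin{equation}\label{MT}\tag{MT}
\begin{cases}
\partial_tu+H(x,D_xu)=0&\hbox{in $(0,+\infty)^2\times\T^n$},\\
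\partial_su+G(x,D_xu)=0&\hbox{in $(0,+\infty)^2\times\T^n$},\\
u(0,0,\cdot)=u_0&\hbox{on $\T^n$}.
\end{cases}
\end{equation}
Lions and Rochet \cite{LR} solved it in the viscosity sense for convex Hamiltonians independent of $x$. Barles and Tourin \cite{BT} treated convex Hamiltonians of class $C^1$ that are in involution, i.e.
$$
\{H,G\}:=\partial_pH\cdot\partial_xG-\partial_pG\cdot\partial_xH=0.
$$
The convex theory was later developed for less regular Hamiltonians \cite{MR,DZ13} and for contact Hamiltonians \cite{jin}. Without convexity, involution still yields variational solutions, by a theorem of Cardin and Viterbo \cite{CV}. Davini and Zavidovique \cite{DZ} discovered that it does not yield viscosity solutions: if $H$ and $-G$ are Tonelli and in involution, then \eqref{MT} is solvable only when $u_0$ is a $C^{1,1}$ solution of both stationary equations.

This leaves open the question of which pairs $H,G$ make \eqref{MT} solvable for all data. The results above cover pairs in which each Hamiltonian is convex or concave, and we know of no criterion beyond these.\smallskip

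Our aim is to answer this question. Besides involution, exactly one condition is needed: at every triple of collinear momenta, $H(x,\cdot)$ and $G(x,\cdot)$ must satisfy Jensen's inequality in the same direction. The direction may depend on the triple. The precise statement is Theorem \ref{main}. It assumes only $C^1$ regularity and, up to sign, that both Hamiltonians are coercive and one is superlinear. It implies that a Tonelli Hamiltonian can only be paired with convex ones, and it also gives existence for nontrivial non-convex pairs. For individual data, Theorem \ref{rigid} shows that the rigidity found in \cite{DZ} needs neither smoothness, nor superlinearity, nor involution.\smallskip

Section 1 collects standard facts. In Section 2 we state the results, solve the problem for Hamiltonians independent of $x$, and deduce the theorems and some examples. The reduction of the general problem to the $x$--independent one is proved in the Appendix. It relies on the nonlinear adjoint method of Evans \cite{evans}, used in probabilistic form.

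\section{Preliminaries}

A \emph{Hamiltonian} is a continuous function on $\T^n\times\R^n$. It is \emph{coercive} if $H(x,p)\to+\infty$, and \emph{superlinear} if $H(x,p)/|p|\to+\infty$, uniformly in $x$ as $|p|\to\infty$. We call $H$ \emph{admissible} if $H$ or $-H$ is coercive. The closed ball of radius $R$ centered at $0$ is denoted by $\BB_R$. Solutions, subsolutions and supersolutions are meant in the viscosity sense, and we refer to \cite{barles} for their basic properties.

\subsection{Viscosity solutions}
Let $H$ be admissible and $u_0$ Lipschitz. The equation $\partial_tu+H(x,D_xu)=0$ satisfies the comparison principle and has a unique solution $S^t_Hu_0(x)$ with datum $u_0$. This solution is Lipschitz in $(t,x)$, with a constant depending only on $H$ and $\|Du_0\|_\infty$; see \cite[Section 1 and Appendix]{DZ}. The operators $S^t_H$ form a semigroup, nonexpansive for the sup norm. Moreover
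\begin{equation}\label{sym}
S^t_{\check H}(-u_0)=-S^t_Hu_0,\qquad\hbox{where }\check H(x,p):=-H(x,-p).
\end{equation}

When a variable enters an equation only as a parameter, a continuous function is a solution if and only if all its slices are. Hence \eqref{MT} has a solution if and only if
\begin{equation}\label{comm}
S^t_HS^s_Gu_0=S^s_GS^t_Hu_0\qquad\hbox{for all }t,s\ge0,
\end{equation}
and the solution is then this common value. It is Lipschitz in $(t,s)$ by nonexpansiveness, hence in $x$ by coercivity. We say that $S_H$ and $S_G$ \emph{commute} if \eqref{comm} holds for every Lipschitz $u_0$.

We will use the following theorem of Davini and Siconolfi.

\begin{Th}[\cite{DS}]\label{DS}
If $H$ is continuous, coercive and strictly convex in $p$, there is a constant $c_H$ such that, for every Lipschitz $u_0$, the functions $S^t_Hu_0+tc_H$ converge uniformly as $t\to+\infty$.
\end{Th}

\subsection{Hamiltonians depending on the momentum only}
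Every continuous $f:\R^n\to\R$ generates a semigroup $S_f$ on the Lipschitz functions on $\R^n$, and comparison holds for Lipschitz sub and supersolutions. The semigroup preserves $R$--Lipschitz functions, and on them $S^t_f\ge S^t_g-ct$ whenever $f\le g+c$ on $\BB_R$. Multiplying $f$ by a nonnegative constant rescales time, and
\begin{equation}\label{affine}
S^t_{f+m}u_0(x)=S^t_fu_0(x-ta)-tb\qquad\hbox{if }m(p)=a\cdot p+b.
\end{equation}
Both operations therefore preserve commutation. So does restriction to a line $p_0+\R e$, as one sees by using data $p_0\cdot x+\varphi(e\cdot x)$. If $S_f$ and $S_g$ commute, we may add positive multiples of the two equations and restrict to a ray of the $(t,s)$--plane. This gives
\begin{equation}\label{sum}
S^t_fS^s_g=S^1_{tf+sg}.
\end{equation}
Let $*$ denote the Legendre transform and $\conv$ the convex envelope. The formulae of Hopf and Hopf--Lax \cite{BE,LR} read
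\begin{align}
(S^t_fu_0)^*&=\conv(u_0^*+tf)&&\hbox{if $u_0$ is convex},\label{hopf}\\
S^t_fu_0(x)&=\min_{v\in\R^n}\{u_0(x-tv)+tf^*(v)\}&&\hbox{if $f$ is convex}.\label{lax}
\end{align}
By \eqref{lax}, the semigroups of two convex functions commute \cite{LR}.

\section{The multi--time Hamilton--Jacobi equation}

The \emph{Jensen gap} of a function $f:\R^n\to\R$ is
$$
J_f(q,p,\lambda):=(1-\lambda)f(q)+\lambda f(p)-f\big((1-\lambda)q+\lambda p\big),\qquad q,p\in\R^n,\ \lambda\in[0,1].
$$
We say that $f$ and $g$ are \emph{concordant} if $J_fJ_g\ge0$ everywhere. Our main result is the following.

\begin{Th}\label{main}
Let $H$ and $G$ be admissible Hamiltonians of class $C^1$, and assume that one of $\pm H$, $\pm G$ is superlinear. The following are equivalent:
\begin{itemize}
\item[(i)] \eqref{MT} has a viscosity solution for every Lipschitz datum $u_0$;
\item[(ii)] $\{H,G\}=0$, and $H(x,\cdot)$, $G(x,\cdot)$ are concordant for every $x\in\T^n$.
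\end{itemize}
\end{Th}

When concordance fails at every nondegenerate triple because $H$ is strictly convex and $G$ strictly concave, we can also identify the data for which a solution exists.

\begin{Th}\label{rigid}
Let $H$ and $-G$ be continuous, coercive and strictly convex in $p$, and let $u_0$ be Lipschitz. Then \eqref{MT} has a viscosity solution if and only if there are constants $c_H,c_G$ such that $u_0$ is a viscosity solution of both $H(x,Du_0)=c_H$ and $G(x,Du_0)=c_G$. The solution is then $u_0-tc_H-sc_G$.
\end{Th}

\begin{rem}
If $H$ and $-G$ are Tonelli, such a $u_0$ is semiconcave and semiconvex. It is thus a $C^{1,1}$ solution of both stationary equations, and the graph of $Du_0$ is invariant under both flows. This is \cite[Theorem 2.1]{DZ}, without the hypothesis $\{H,G\}=0$.
\end{rem}

Theorem \ref{main} will follow from two independent statements. The first is proved in the Appendix.

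\begin{Th}\label{local}
Let $H$ and $G$ be admissible and of class $C^1$. Then $S_H$ and $S_G$ commute if and only if $\{H,G\}=0$ and, for each $x\in\T^n$, the semigroups of the frozen Hamiltonians $H(x,\cdot)$ and $G(x,\cdot)$ commute.
\end{Th}

\begin{Th}\label{frozen}
Let $H,G\in C^1(\R^n)$ be such that $tH+sG$ is superlinear for all $t,s>0$. Then $S_H$ and $S_G$ commute if and only if $H$ and $G$ are concordant.
\end{Th}

Sections \ref{s1}--\ref{s3} contain the proof of Theorem \ref{frozen}. There $H,G\in C^1(\R^n)$, and we put
$$
F:=H+G,\qquad \bar F:=\conv F .
$$
Except in Lemma \ref{waves}, $F$ is assumed superlinear. For $f\in C^1(\R^n)$ we write
$$
\ell^f_q(p):=f(q)+Df(q)\cdot(p-q),\qquad E_f(q,p):=f(p)-\ell^f_q(p),
$$
and we omit $f$ when $f=F$. Note that $F(q)=\bar F(q)$ if and only if $\ell_q\le F$.

A \emph{relation} is a function $B=H-\theta F-m$, with $\theta\in\R$ and $m$ affine. We will often use the following fact: if two relations vanish on a set on which $F$ does not agree with any affine function, then they are equal.

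\subsection{The one--dimensional case}\label{s1}
Let $n=1$. The expressions ``above its chord'' and ``below its chord'' are meant in the wide sense. A \emph{gap} is a connected component of $\{F>\bar F\}$. Gaps are bounded, and $\bar F$ is affine on each of them. Consider the following properties.
\begin{itemize}
\item[(C)] If $F$ is above (resp.\ below) its chord on an interval, then so are $H$ and $G$.
\item[(P)] On each gap $D$, some relation $B_D$ with $\theta\in[0,1]$ vanishes identically.
\end{itemize}
Assume (C), and let $F$ lie on one side of its chord between $a$ and $b$. Then $H$ is at least as close to its chord as $F$ is to its own. Therefore
\begin{equation}\label{tangent}
E(a,b)=0\quad\Longrightarrow\quad B(b)=B(a)+B'(a)(b-a)\ \hbox{ for every relation $B$}.
\end{equation}
We \emph{normalize} a gap $D=(\alpha,\beta)$ by subtracting affine functions from $H$ and $G$ so that they vanish at $\alpha$ and $\beta$. Then $F\ge0$ on $\R$ and $F>0$ on $D$. By (C) we have $0\le H\le F$ on $D$, so $F'$ and $H'$ vanish at $\alpha$ and $\beta$. To prove (P) it then suffices to show that $H/F$ is constant on $D$.

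\begin{lm}\label{waves}
Let $H,G\in C^1(\R)$, with no growth condition, and assume that $S_H$ and $S_G$ commute. Then {\rm (C)} holds, as well as the following property.
\begin{itemize}
\item[(W)] Let $a<r<b$. Assume that $F$ is above its chord on $[a,b]$, strictly at $r$, and below its chord on $[a,r]$. Then some relation vanishes at $a$ and at every point of $[r,b]$ where $F=\conv(F|_{[r,b]})$.
\end{itemize}
\end{lm}

\begin{proof}
Apply \eqref{sum} and \eqref{hopf} to the datum $\max(ax,bx)$. With envelopes taken on $[a,b]$, we get $\conv F=\conv(H+\conv G)=\conv(\conv H+G)$. Hence, on every compact interval,
\begin{equation}\label{env}
\conv F\le H+\conv G,\qquad \conv F\le\conv H+G.
\end{equation}
To prove (C) we may assume that $H$ and $G$ vanish at the endpoints. If $F\ge0$ on the interval, then $\conv F=0$ while $\conv G,\conv H\le0$, so $H,G\ge0$. The other half of (C) follows by \eqref{sym}.

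For (W), we may assume that $H$ and $G$ vanish at $r$ and $b$. Put $\eta:=-H(a)$ and $\gamma:=-G(a)$. Then $\eta+\gamma>0$, and $\eta,\gamma\ge0$ by (C). For $c\ge0$ let
$$
w_c(x):=\max\big(\min(rx,\,ax-c),\,bx\big).
$$
For $c>0$ this function has slopes $r,a,b$ from left to right, while $w_0=\max(rx,bx)$. By (C), $H$ is below its chord on $[a,r]$ and above its chord on $[a,b]$. These are the viscosity conditions (Oleinik's conditions) at the two corners of $w_{c-t\eta}$. Thus $S^t_Hw_c=w_{c-t\eta}$ as long as $t\eta\le c$, the case $c=0$ following by continuity. Likewise $S^s_Gw_c=w_{c-s\gamma}$ for $s\gamma\le c$. Taking $c=\eta\gamma$ we obtain
$$
S^\eta_Gw_0=S^\eta_GS^\gamma_Hw_c=S^\gamma_HS^\eta_Gw_c=S^\gamma_Hw_0 .
$$
By \eqref{hopf}, this means $\eta\conv G=\gamma\conv H$, with envelopes now taken on $[r,b]$. At a point where $F=\conv F$, \eqref{env} forces $H=\conv H$ and $G=\conv G$. So the relation $(\gamma H-\eta G)/(\eta+\gamma)$ vanishes at all such points. It also vanishes at $a$.
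\end{proof}

\begin{lm}\label{planar}
If $S_H$ and $S_G$ commute, then {\rm (P)} holds.
\end{lm}

\begin{proof}
Let $D=(\alpha,\beta)$ be a normalized gap. Call $q\in D$ a \emph{support point} if $F\ge\ell_q$ near $q$. A support point $q$ is a \emph{vertex} if there are support points $q_k\to q$ with
$$
F'(q)(q_k-q)>0,\qquad F(q_k)>\ell_q(q_k).
$$
The function $F$ is not affine on any tail of such a sequence, since the affine function would have to be $\ell_q$. If the $q_k$ can be chosen among the zeros of a relation $B$, we call $q$ a \emph{$B$--vertex}. In that case $B(q)=B'(q)=0$.

Vertices arise as follows. Let $I\subset[\alpha,\beta]$ be a compact interval, and suppose that all minimizers of $F(y)-cy$ on $I$ are interior. The same is then true for slopes $c'$ near $c$. The minimizers for $c'$ are support points where $F'=c'$, and they increase strictly with $c'$. They tend to the largest minimizer for $c$ as $c'\downarrow c$, and to the smallest as $c'\uparrow c$. So the largest minimizer is a vertex if $c>0$, and the smallest is a vertex if $c<0$.\smallskip

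\noindent\emph{Step 1: each vertex carries a unique relation, which it shares with a lower vertex.}
For a support point $z$ with $F'(z)>0$, put
$$
\sigma(z):=\min_{y\in(z,\beta]}\frac{F(y)-F(z)}{y-z}\le-\frac{F(z)}{\beta-\alpha}<0,
$$
and let $p(z)$ be the smallest minimizer. Since $F'(\beta)=0$, we have $p(z)<\beta$ and $F'(p(z))=\sigma(z)$. Let $r(z)$ maximize the same quotient over $(z,p(z)]$. The maximum is attained because $z$ is a support point, and $r(z)<p(z)$.

Property (W) applies to $z<r(z)<p(z)$. It gives a relation $B_z$ which vanishes at $z$ and on the set $X_z$ of points that minimize $F(y)-cy$ on $[r(z),p(z)]$ for some $c$. For any $r\in(z,r(z)]$, the point $p(z)$ is the smallest minimizer of $F(y)-\sigma(z)y$ on $[r,\beta]$, and all minimizers are interior. The minimizers on $[r,\beta]$ for slopes $c\uparrow\sigma(z)$ tend to $p(z)$ from the left, so they eventually lie in $X_z$. Hence $p(z)$ is a $B_z$--vertex.

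Now let $q$ be a vertex with $F'(q)>0$, and let $z\in(q,r(q))$ be a support point close to $q$. The line $\ell_{p(q)}$ is below $F$ on $[q,\beta]$, strictly at $z$. This gives $\sigma(z)<\sigma(q)$ and $p(z)<p(q)$. As $z\downarrow q$, every limit point of $p(z)$ realizes $\sigma(q)$, so $p(z)\to p(q)$. In particular $p(z)>r(q)$ for $z$ close to $q$. Choose $r=\min(r(q),r(z))$ in the previous paragraph. The minimizers tending to $p(z)$ then lie in $X_z\cap X_q$, whence $B_z=B_q$.

Thus $B_q$ vanishes at all support points slightly to the right of $q$. It follows that $q$ is a $B$--vertex for $B=B_q$ and for no other relation. We have also seen that $p(q)$ is a $B_q$--vertex. By reflection, the same conclusions hold when $F'(q)<0$, with $p(q)$ now to the left of $q$.\smallskip

\noindent\emph{Step 2: every vertex is a critical point of $H/F$.}
Starting from a vertex $z_0$, put $z_{k+1}:=p(z_k)$. By Step 1 all the $z_k$ are $B$--vertices for one relation $B=H-\theta F-m$, and
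$$
F(z_k)-F(z_{k+1})=|F'(z_{k+1})|\,|z_{k+1}-z_k|,\qquad |F'(z_{k+1})|\ge\frac{F(z_k)}{\beta-\alpha}.
$$
The signs of $F'(z_k)$ alternate. If $\inf_kF(z_k)>0$, uniform continuity of $F'$ would bound $|z_{k+1}-z_k|$ from below, and $F(z_k)$ would tend to $-\infty$. Hence $F(z_k)\to0$, and the $z_k$ accumulate at $\alpha$ or $\beta$. At that endpoint $B=B'=0$, which forces $m=0$. Now $B(z_0)=B'(z_0)=0$ gives $(H/F)'(z_0)=0$.\smallskip

\noindent\emph{Step 3: every value of $H/F$ on $D$ is critical.}
Fix $r\in D$, and let $c^*>0$ be the least $c$ for which $r$ minimizes $F(y)-cy$ on $[\alpha,r]$. For $0<c<c^*$ all minimizers are interior, so the largest one is a vertex. As $c\uparrow c^*$, these vertices increase to a point $q\in(\alpha,r]$. It is a minimizer for $c^*$, and satisfies $F'(q)=c^*$ and $(H/F)'(q)=0$. The relation $H-(H/F)(q)\,F$ vanishes to first order at $q$, hence at $r$ by \eqref{tangent}. So $(H/F)(r)=(H/F)(q)$ is a critical value.

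By Sard's theorem for $C^1$ functions of one variable, the interval $(H/F)(D)$ has measure zero. Thus $H/F$ is constant.
\end{proof}

The next argument is a variant of the classical trisecant lemma for space curves.

\begin{lm}\label{trisecant}
If $H$ and $G$ are concordant, then {\rm (C)} and {\rm (P)} hold.
\end{lm}

\begin{proof}
Both $J_H$ and $J_G$ lie between $0$ and $J_F$. This gives (C). It also shows that $J_B=0$ wherever $J_F=0$, for every relation $B$.

Let $D=(\alpha,\beta)$ be a normalized gap, $r\in D$ and $B:=H-(H/F)(r)\,F$. Then $B(\alpha)=B'(\alpha)=B(r)=0$. The line through the points of the graph of $F$ over $\alpha$ and $r$ has positive slope. It crosses the graph transversally at $\alpha$, and by superlinearity it meets it again at some $r'>\beta$. Hence $B(r')=0$. For $y$ near $r$, the line through the points over $y$ and $r'$ meets the graph at some $a(y)=\alpha+O(|y-r|)$. So $B(y)$ is a convex combination of $B(a(y))=o(|y-r|)$ and $B(r')=0$. Therefore $B'(r)=0$, that is, $(H/F)'(r)=0$.
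\end{proof}

\begin{lm}\label{shadow}
Assume {\rm (C)} and {\rm (P)}. If $E(q,p)<0$, then $q$ lies in a gap $D$, and $B_D$ vanishes on the segment $[q,p]$.
\end{lm}

\begin{proof}
Since $\ell_q\not\le F$, the point $q$ lies in a gap $D=(\alpha,\beta)$. Say $p>q$. Let $z\ge\beta$ be the supremum of the $x$ such that $B_D=0$ on $[\alpha,x]$, and suppose that $z<p$.

If $z$ lies in a gap $D'=(\alpha',\beta')$, then $F$ is not affine on $[\alpha',z]$. So $B_{D'}=B_D$, against the maximality of $z$. Hence $F(z)=\bar F(z)$, and so $E(z,q)\ge F(q)-\bar F(q)>0$. Moreover $E(q,z)<0$, because the convex function $\bar F-\ell_q$ is negative at $q$ and at $p$.

For $x>z$ close to $z$, consider
\begin{equation}\label{slope}
\sigma_x(y):=\frac{F(x)-F(y)}{x-y},\qquad \sigma_x'(y)=\frac{E(y,x)}{(x-y)^2}.
\end{equation}
From $E(q,z)<0$ we get $\sigma_x'(q)<0$. On $[z,x)$ the function $\sigma_x$ is close to $F'(z)$, and $F'(z)>\sigma_z(q)$ since $E(z,q)>0$. So the minimum of $\sigma_x$ on $[q,x)$ is attained at some $y\in(q,z)$. Then $F$ is below its chord on $[y,x]$ and $E(y,x)=0$. By \eqref{tangent}, $B_D(x)=0$. This again contradicts the maximality of $z$.
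\end{proof}

\begin{proof}[Proof of Theorem \ref{frozen}, necessity]
Assume that the semigroups commute but $H,G$ are not concordant. After restricting to a line and possibly exchanging $H$ and $G$, we have $n=1$ and $J_H>0>J_G$ at some triple $a<b<c$. Multiplying $H$ by a small positive constant, we can also assume $J_F<0$ there. Then $b$ lies in a gap $D=(\alpha,\beta)$, and (C), (P) hold by Lemmas \ref{waves} and \ref{planar}.

We claim that $B_D(c)=0$. This is clear if $c\le\beta$. Otherwise let $a':=\max(a,\alpha)$. The graph of $F$ is below its chord over $[a,c]$ at $a'$, and strictly above it at $b$. So $\sigma_c(a')>\sigma_c(b)$. By \eqref{slope}, $E(y,c)<0$ for some $y\in(a',b)\subset D$, and Lemma \ref{shadow} proves the claim. In the same way $B_D(a)=0$. Hence $J_H=\theta J_F\le0$ at this triple, a contradiction.
\end{proof}

\subsection{Structure of concordant pairs}\label{s2}
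In this subsection and the next, $n$ is arbitrary and $H,G$ are concordant. Since $J_f(q,p,\lambda)/\lambda\to E_f(q,p)$ as $\lambda\to0$,
\begin{equation}\label{between}
E_H\hbox{ and }E_G\hbox{ lie between $0$ and $E$}.
\end{equation}
Put $\Omega:=\{F>\bar F\}$ and $K:=\R^n\setminus\Omega$.

\begin{lm}\label{structure}
There are a partition of $\Omega$ into at most countably many open sets $\Omega_i$, and relations $B_i=H-\theta_iF-m_i$ with $\theta_i\in[0,1]$, such that the open sets
$$
C_i:=\Omega_i\cup\{p\,:\,E(q,p)<0\hbox{ for some }q\in\Omega_i\}
$$
satisfy $B_i=0$ on $C_i$ and $C_i\cap\Omega=\Omega_i$.
\end{lm}

\begin{proof}
Let $\mathcal N:=\{(q,p):E(q,p)<0\}$. We first show that, for $(q,p)\in\mathcal N$, some relation $B_{q,p}$ with $\theta\in[0,1]$ vanishes on a neighborhood of $[q,p]$.

Choose affine coordinates in which $q<p$ lie on the axis $\R\times\{0\}$. Let $D$ be the gap of $F(\cdot,0)$ containing $q$. Take a compact interval $I_0\subset D$, with $q$ in its interior, on which $F(\cdot,0)$ is neither convex nor concave. Take $p_1>p$ with $E(q,p_1)<0$, and let $I$ be the convex hull of $I_0\cup\{p_1\}$.

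For small $a,b\in\R^{n-1}$, the function $F_{a,b}(\xi):=F(\xi,a+\xi b)$ is, on $I_0$, strictly above its chord over $\bar D$. So $I_0$ lies in one gap of $F_{a,b}$. Also $E_{F_{a,b}}(q,p_1)<0$. By Lemmas \ref{trisecant} and \ref{shadow},
$$
H(\xi,a+\xi b)=\theta(a,b)F(\xi,a+\xi b)+\mu(a,b)+\nu(a,b)\xi\qquad\hbox{for }\xi\in I,
$$
with $\theta(a,b)\in[0,1]$. The coefficients are $C^1$ in $(a,b)$, since they are determined by three values of $\xi$ at which $F_{0,0}$ is not affine. The operator $\partial_{b_k}-\xi\partial_{a_k}$ annihilates every $C^1$ function of $(\xi,a+\xi b)$. Applying it, we find
$$
(\partial_{b_k}\theta-\xi\partial_{a_k}\theta)F_{a,b}(\xi)+\partial_{b_k}\mu+\xi(\partial_{b_k}\nu-\partial_{a_k}\mu)-\xi^2\partial_{a_k}\nu=0.
$$
A continuous quotient of a polynomial of degree at most two by a nonzero affine function is convex or concave on an interval, and $F_{a,b}$ is neither on $I$. Hence $\theta$ is constant. Then $\mu=\mu(a)$, $\nu=\nu(b)$, and $D\mu(a)=D\nu(b)$ is a constant vector. So $H-\theta F$ is affine near $[q,p]$, as claimed. Since $F$ is not affine on $[q,p]$, the relation $B_{q,p}$ is unique, and it is locally constant on $\mathcal N$.

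Next fix $z\in\Omega$ and a pair $(z,p)\in\mathcal N$. We show that any other pair in $\mathcal N$ of the form $(z,p')$ or $(q,z)$ gives the same relation. Choose a unit vector $e$. In the second case, choose it so that the derivative of $E(q,\cdot)$ at $z$ along $e$ is nonpositive. Let $z'$ be the first point of the ray $z+[0,\infty)e$ having no neighborhood on which $F$ is affine; it exists by superlinearity. For $y\in[z,z']$ we have $\ell_y=\ell_z$. So both pairs stay in $\mathcal N$ when $z$ is replaced by $y$, and their relations do not change. Both relations vanish near $z'$, hence they coincide.

We have thus attached to each $z\in\Omega$ a relation that is locally constant in $z$. The level sets $\Omega_i$ of this map have the required properties.
\end{proof}

By \eqref{between}, $\ell^H_r\le H$ and $\ell^G_r\le G$ for $r\in K$. We can therefore define convex functions
$$
\bar H:=\sup_{r\in K}\ell^H_r\le H,\qquad \bar G:=\sup_{r\in K}\ell^G_r\le G,
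$$
which agree with $H$ and $G$ on $K$. Let $K_i$ be the intersection of $K$ with the closure of $C_i$. It contains $\partial\Omega_i$. We call $r\in K$ a \emph{foot} of $p$ if $\ell_r(p)=\bar F(p)$.

\begin{lm}\label{feet}
Every $p$ has a foot, which can be chosen in $K_i$ if $p\in C_i$. If $r$ is a foot of $p$ and $t,s>0$, then $t\ell^H_r+s\ell^G_r$ is the only affine function supporting $t\bar H+s\bar G$ at $p$.
\end{lm}

\begin{proof}
By superlinearity, $p=\sum\lambda_jr_j$ and $\bar F(p)=\sum\lambda_jF(r_j)$ for some convex combination with $\lambda_j>0$. An affine function supporting $\bar F$ at $p$ touches $F$ at each $r_j$, so the $r_j$ are feet of $p$. If $p\in\Omega_i$, the first point of $K$ on the segment from $p$ to $r_1$ is a foot and belongs to $\partial\Omega_i$. If $p\in C_i\setminus\Omega_i$, then $p\in K_i$ is its own foot.

For any foot $r$ we have $E(r,r_j)=0$, hence $E_H(r,r_j)=E_G(r,r_j)=0$. Let $L:=tH+sG$, and let $\ell$ be an affine function supporting $t\bar H+s\bar G$ at $p$. Then $\ell\le L$ and $\ell(p)\ge\ell^L_r(p)=\sum\lambda_jL(r_j)$. So $\ell$ and $\ell^L_r$ both touch $L$ from below at $r_1$, and they are equal.
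\end{proof}

Let $d_i$ be the continuous function equal to $F-\bar F$ on $\Omega_i$ and to $0$ elsewhere. Define
$$
F_i:=\sup_{r\in K_i}\ell_r+d_i,\qquad H_i:=\theta_iF_i+m_i,\qquad G_i:=(1-\theta_i)F_i-m_i .
$$
For $r\in K_i$ we have $\ell^H_r=\theta_i\ell_r+m_i$, so
\begin{equation}\label{Hi}
H_i=\sup_{r\in K_i}\ell^H_r+\theta_id_i,\qquad G_i=\sup_{r\in K_i}\ell^G_r+(1-\theta_i)d_i .
\end{equation}
By Lemmas \ref{structure} and \ref{feet}, $F_i=F$ on $C_i$. Together with \eqref{Hi}, this gives
\begin{equation}\label{below}
H_i\le H\ \hbox{ and }\ G_i\le G\ \hbox{ on $\R^n$, with equality on $C_i$}.
\end{equation}

\subsection{A representation formula}\label{s3}
Fix an $R$--Lipschitz function $u_0$ on $\R^n$. From now on we keep only those indices $i$ for which $\Omega_i$ meets $\BB_R$. Set
$$
\bar u(t,s,\cdot):=S^t_{\bar H}S^s_{\bar G}u_0,\qquad u_i(t,s,\cdot):=S^t_{H_i}S^s_{G_i}u_0 .
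$$
Each of these functions solves the multi--time equation of its own pair. For $\bar u$ this holds by convexity, and for $u_i$ by \eqref{affine}.

\begin{lm}\label{gradient}
Let $u_i$ be differentiable at $z=(t,s,x)$, where $t,s>0$. If $D_xu_i(z)\notin\Omega_i$, then $u_i(z)\ge\bar u(z)$.
\end{lm}

\begin{proof}
Put $L:=tH+sG$, $\bar L:=t\bar H+s\bar G$ and $L_i:=tH_i+sG_i$. Then
$$
L_i=\bar L_i+\kappa d_i,\qquad\hbox{where }\ \bar L_i:=\sup_{r\in K_i}\ell^L_r\le\bar L,\quad \kappa:=t\theta_i+s(1-\theta_i)>0 .
$$
By \eqref{sum}, $V(\rho,y):=u_i(\rho t,\rho s,y)$ and $\bar V(\rho,y):=\bar u(\rho t,\rho s,y)$ are the solutions with datum $u_0$ for $L_i$ and $\bar L$. Let $\ell(p)=a\cdot p+b$ support $\bar L_i$ at $p_0:=D_xu_i(z)$. Then $L_i-\ell\ge\kappa d_i$ and $L_i(p_0)=\ell(p_0)$.

Fix $\delta>0$. Since $\ell^L_p\le\bar L$ for $p\in K$, compactness gives $C>0$ such that
\begin{equation}\label{almost}
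\ell^L_p(\bar p)\le\bar L(\bar p)+\delta+C\kappa\,(F-\bar F)(p)\qquad\hbox{for }p,\bar p\in\BB_R .
\end{equation}
As $\bar L$ is convex, mollifying $\bar V$ yields a smooth subsolution $\phi$ for $\bar L$ which is $R$--Lipschitz in $y$ and satisfies $|\phi-\bar V|\le\delta$. We claim that, for small $\mu>0$,
$$
w:=V+\mu(V-\phi)+\mu\delta(1+2\rho)
$$
is a supersolution for the Hamiltonian $L_i+C\mu(L_i-\ell)$.

A subgradient $(\tau',p')$ of $w$ has $p'=(1+\mu)p-\mu\bar p$, where $\bar p=D_y\phi$ and $p\in\BB_R$ is the spatial part of a subgradient of $V$. The inequalities satisfied by $V$ and $\phi$ give
$$
\tau'+L_i(p')\ge2\mu\delta+\Delta,\qquad\Delta:=L_i(p')-(1+\mu)L_i(p)+\mu\bar L(\bar p).
$$
If $p\notin\Omega_i$, then $L_i(p)=\bar L_i(p)$, and $\Delta\ge0$ by convexity of $\bar L_i$.

If $p\in\Omega_i$, then $L_i(p')\ge\ell^L_p(p')-o(\mu)$, uniformly in $p$ and $\bar p$. This is clear when $p'\in\Omega_i$, since $L_i=L$ there. Otherwise $[p,p']$ contains a point $r\in\partial\Omega_i\subset K_i$, and $L_i(p')\ge\ell^L_r(p')=\ell^L_p(p')+o(\mu)$. Using \eqref{almost} and the continuity of $d_i$, we obtain
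$$
\Delta\ge\mu\big(\bar L(\bar p)-\ell^L_p(\bar p)\big)-o(\mu)\ge-\mu\delta-C\mu\kappa\,d_i(p')-o(\mu).
$$
Since $L_i-\ell\ge\kappa d_i$, the claim follows in both cases.

The solution for $L_i+C\mu(L_i-\ell)$ with datum $u_0$ is
$$
V\big((1+C\mu)\rho,\ y+C\mu\rho a\big)+C\mu\rho b .
$$
At $(\rho,y)=(1,x)$, its derivative with respect to $\mu$ at $\mu=0$ is $C(\ell(p_0)-L_i(p_0))=0$. As $w(0,\cdot)\ge u_0$, comparison gives $w(1,x)\ge V(1,x)+o(\mu)$. Dividing by $\mu$ and letting $\mu\to0$, we find $\bar V(1,x)\le V(1,x)+4\delta$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

The next proposition completes the proof of Theorem \ref{frozen}.

\begin{pr}\label{formula}
The function $u:=\min(\bar u,\ \inf_iu_i)$ is a Lipschitz solution of the multi--time equation for $H$ and $G$ with datum $u_0$.
\end{pr}

\begin{proof}
By superlinearity, the feet of the points of $\BB_R$ form a bounded set. In view of \eqref{Hi} and \eqref{below}, the $H_i$ and $G_i$ are then uniformly bounded on $\BB_R$. So the $u_i$ are equi--Lipschitz, and $u$ is Lipschitz, with constant $R$ in $x$. The Hamiltonians defining $\bar u$ and $u_i$ lie below $H$ and $G$. Hence these functions are supersolutions of both equations, and so is their infimum $u$. It remains to prove that $u$ is a subsolution.\smallskip

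\noindent\emph{Step 1: at almost every point $z$, with $p:=D_xu(z)$,}
\begin{equation}\label{ae}
\partial_tu=-H(p),\qquad\partial_su=-G(p),\qquad\hbox{and}\qquad p\in C_i\ \Longrightarrow\ u(z)=u_i(z).
\end{equation}
Take $z=(t,s,x)$ with $t,s>0$, where $u$, $\bar u$ and all the $u_i$ are differentiable. If one of these functions equals $u$ at $z$, it has the same differential there.

Suppose first that $u(z)<\bar u(z)$. By \eqref{Hi}, $u_i\ge\bar u-(t+s)\max_{\BB_R}d_i$. If this maximum exceeds $\e>0$, then $\Omega_i$ contains a ball centered in $\BB_R$ whose radius depends only on $\e$. That can happen only for finitely many $i$. Hence $u(z)=u_j(z)$ for some $j$. By Lemma \ref{gradient}, $p\in\Omega_j$, so $p\notin C_i$ for $i\ne j$. Now \eqref{ae} follows from \eqref{below}.

Suppose next that $u(z)=\bar u(z)$, and put $\bar L:=t\bar H+s\bar G$. By \eqref{lax}, $\bar u(z)=u_0(x-v)+\bar L^*(v)$ for some $v$, and $\bar u(t,s,x+k)\le u_0(x-v)+\bar L^*(v+k)$ for all $k$. Hence $p\in\partial\bar L^*(v)$, which means that $p'\mapsto v\cdot p'-\bar L^*(v)$ supports $\bar L$ at $p$. By Lemma \ref{feet} and \eqref{affine},
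$$
\bar u(z)=S^t_{\ell^H_r}S^s_{\ell^G_r}u_0(x)\qquad\hbox{for every foot $r$ of $p$}.
$$
If $p\in C_i$, choose $r\in K_i$. Then $\ell^H_r\le H_i$ and $\ell^G_r\le G_i$, so $u_i(z)\le\bar u(z)$. Thus $u(z)=u_i(z)$, and the two equations hold by \eqref{below}. If $p$ belongs to no $C_i$, then $p\in K$, and the equations hold because $\bar H=H$ and $\bar G=G$ on $K$.\smallskip

\noindent\emph{Step 2: for each $i$, $u$ is a subsolution of $\partial_tu+H_i(D_xu)=0$.}
Consider the sets
$$
Z:=\{(\tau,p):\tau+H_i(p)\le0\},\qquad
Z':=\{(\tau,p):\tau+\ell^H_q(p)\le0\ \hbox{ for all }q\in\Omega_i\cup K_i\}.
$$
The set $Z'$ is closed and convex. Almost everywhere on the open set $\{u<u_i\}$ we have $D_xu\notin C_i$ by \eqref{ae}, hence $(\partial_tu,D_xu)\in Z'$ by \eqref{between}.

We claim that the segment $(\tau_\lambda,p_\lambda)_{\lambda\in[0,1]}$ from a point of $Z$ to a point of $Z'$ lies in $Z$. Put $f(\lambda):=\tau_\lambda+H_i(p_\lambda)$. Both endpoints satisfy $\tau+\ell^H_r(p)\le0$ for $r\in K_i$, so by \eqref{Hi} we have $f(\lambda)\le0$ whenever $p_\lambda\notin\Omega_i$. When $p_\lambda\in\Omega_i$,
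$$
f(\lambda)+(1-\lambda)f'(\lambda)=\tau_1+\ell^H_{p_\lambda}(p_1)\le0 .
$$
So $f$ decreases wherever it is positive. Since $f(0)\le0$, the claim follows.

Given $\e>0$, choose $\chi\in C^1(\R)$ with $0<\chi'\le1$, $\chi\le2\e$, and $\chi(r)=r$ for $r\le\e$. Let $u^\delta$ be a mollification of $u$ at a scale $\delta$ much smaller than $\e$, and set
$$
w:=u^\delta+\chi(u_i-u^\delta).
$$
Near a point where $u_i-u^\delta<\e$, we have $w=u_i$. At any other point, the ball of radius $\delta$ around it lies in $\{u<u_i\}$, so $(\partial_tu^\delta,D_xu^\delta)\in Z'$. There, each supergradient of $w$ is a convex combination, with weights $\chi'$ and $1-\chi'$, of a supergradient of $u_i$ and of the gradient of $u^\delta$. By the claim, $w$ is a subsolution for $H_i$. Since $w\to u$ locally uniformly as $\e\to0$, so is $u$.\smallskip

\noindent\emph{Step 3: conclusion.}
Let $(\tau,\sigma,p)$ be a supergradient of $u$, so that $p\in\BB_R$. If $p\in\Omega_i$, Step 2 gives $\tau+H(p)=\tau+H_i(p)\le0$. If $p\in K$, then by \eqref{ae} the linear inequality $\partial_tu+\ell^H_p(D_xu)\le0$ holds almost everywhere, hence in the viscosity sense. Again $\tau+H(p)\le0$. The argument for $G$ is the same.
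\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sym}, and exchanging $H$ and $G$ if necessary, we may assume that $H$ is superlinear. If $G$ is coercive, the statement follows from Theorems \ref{local} and \ref{frozen}.

If $-G$ is coercive, we show that (i) and (ii) both fail. Freeze $x$ and restrict $H,G$ to a line. Let $y$ be a large regular value of $H$, and let $(a,b)$ be the component of $\{H<y\}$ containing $0$. Then $G(a),G(b)<G(0)$. So $J_H>0>J_G$ at the triple $a<0<b$, and (ii) fails. Since $H'(a)<0<H'(b)$, the function $H+\e G$ is below its chord on $[a,b]$ for small $\e>0$, while $\e G$ is not. By Lemma \ref{waves} the frozen semigroups do not commute, and (i) fails by Theorem \ref{local}.
\end{proof}

The proof of Theorem \ref{rigid} rests on the reversibility of the solution. For smooth Hamiltonians, the link between reversibility and regularity is studied in \cite{BCJS,CCH}. The idea of playing the concavity produced by $H$ against the convexity produced by $G$ comes from \cite{DZ}; here it is applied to blow--up limits.

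\begin{proof}[Proof of Theorem \ref{rigid}]
The condition is clearly sufficient. For the converse, we first observe that a Lipschitz solution $w$ of $\partial_tw+f(D_xw)=0$ on all of $\R\times\R^n$, with $f$ strictly convex, is concave in $x$. Indeed, by modifying $f$ outside a large ball we can make it superlinear as well, and then $f^*$ is $C^1$. Formula \eqref{lax}, started at time $t-T$, gives
$$
w(t,x+k)+w(t,x-k)-2w(t,x)\le T\big(f^*(v_T+k/T)+f^*(v_T-k/T)-2f^*(v_T)\big),
$$
where the minimizer $v_T$ stays bounded. The right-hand side tends to $0$ as $T\to\infty$.

Let $u$ solve \eqref{MT}, and fix $z_0=(t_0,s_0,x_0)$ with $t_0,s_0>0$. Along a sequence $\eta\to0$, the functions $(u(z_0+\eta z)-u(z_0))/\eta$ converge to a Lipschitz function $w$. It solves both equations, frozen at $x_0$, on $\R^{2+n}$. By the observation and \eqref{sym}, $w$ is both concave and convex in $x$. Hence $w(t,0,x)=p\cdot x-tH(x_0,p)$ for some $p$. Any subgradient or supergradient of $u(\cdot,s_0,\cdot)$ at $(t_0,x_0)$ must therefore equal $(-H(x_0,p),p)$.

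So the equation holds with equality for all test functions, from either side. Consequently $u(T-t,s_0,x)$ is a solution for the Hamiltonian $-H$ on $(0,T)\times\T^n$. By comparison for $-H$,
$$
\|u(h,s_0,\cdot)-u(0,s_0,\cdot)+hc_H\|_\infty\le\|u(T+h,s_0,\cdot)-u(T,s_0,\cdot)+hc_H\|_\infty
$$
for all $h,T>0$. The right-hand side tends to $0$ as $T\to\infty$, by Theorem \ref{DS}. Thus $u(t,s,\cdot)=u(0,s,\cdot)-tc_H$. The same argument applied to $-u$, $\check G$ and $\check H$ gives $u(t,s,\cdot)=u(t,0,\cdot)-sc_G$ for a constant $c_G$. Hence $u=u_0-tc_H-sc_G$, and $u_0$ solves the two stationary equations.
\end{proof}

We end with two consequences of Theorem \ref{main}. The first is a converse to the theorem of Barles and Tourin.

\begin{co}
Let $H$ be $C^1$, superlinear and strictly convex in $p$, and let $G$ be admissible and $C^1$. Then \eqref{MT} is solvable for every Lipschitz datum if and only if $\{H,G\}=0$ and $G$ is convex in $p$.
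\end{co}

\begin{proof}
Since $J_H>0$ at every nondegenerate triple, concordance means $J_G\ge0$.
\end{proof}

The second shows that existence can hold for non-convex pairs, with a sharp threshold.

\begin{co}
Let $V\in C^1(\T)$ and $a\ge1+\max V$. Define on $\T\times\R$
$$
H(x,p):=(p^2-1)^2+V(x),\qquad G:=H+\big(\max(H-a,0)\big)^2 .
$$
Then \eqref{MT} is solvable for every Lipschitz datum if and only if $a\ge4+\max V$.
\end{co}

\begin{proof}
The Poisson bracket vanishes and $G-H$ is convex in $p$. So only triples with $J_H<0$ matter. The sign of $J_H$ at distinct points $p_1,p_2,p_3$ is that of the second divided difference
$$
\sum_ip_i^2+\sum_{i<j}p_ip_j-2\ \ge\ \tfrac23\max_ip_i^2-2 .
$$
Thus $J_H<0$ forces $|p_i|<\sqrt3$ for each $i$, and then $H(x,p_i)<4+V(x)$. If $a\ge4+\max V$, then $G=H$ at such triples, and the pair is concordant.

If $a<4+V(x)$ for some $x$, choose triples tending to $(-1/\sqrt3,-1/\sqrt3,\sqrt3)$ along which the divided difference of $H$ is negative. It tends to $0$, whereas that of $G-H$ has a positive limit. So concordance fails.
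\end{proof}

Superlinearity enters only through Theorem \ref{frozen}. For pairs that are merely coercive, Theorem \ref{local} still reduces the problem to Hamiltonians independent of $x$. We have not determined the commuting pairs in that generality, and we do not claim that concordance remains the right condition there.

\appendix
\section{}

This Appendix contains the proof of Theorem \ref{local}. Subscripts $x,y,p$ denote partial derivatives, and $F:=H+G$.

\subsection*{Necessity}
Assume that $S_H$ and $S_G$ commute, and fix a point of $\T^n$, which we take to be $0$. Let $\varphi$ be Lipschitz on $\R^n$ with $\varphi(0)=0$. Using a cutoff, choose equi--Lipschitz data on $\T^n$ equal to $\eta\varphi(x/\eta)$ in a fixed neighborhood of $0$. Let $u^\eta$ be the corresponding solutions of \eqref{MT}. The functions $u^\eta(\eta t,\eta s,\eta x)/\eta$ are equi--Lipschitz. By stability, any limit as $\eta\to0$ solves the frozen multi--time equation with datum $\varphi$. So the frozen semigroups commute.

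The necessity of $\{H,G\}=0$ was observed in \cite{BT}; here is a proof for $C^1$ Hamiltonians. Let $u_0(x)=q\cdot x$ near $0$. With $H$, $G$ and their derivatives evaluated at $(0,q)$, put
\begin{align*}
\phi(s,x)&:=q\cdot x-s(G+G_x\cdot x)+\tfrac12s^2G_p\cdot G_x,\\
\psi(t,x)&:=\phi(h,x)-t(H+H_x\cdot x-hH_p\cdot G_x)+\tfrac12t^2H_p\cdot H_x .
\end{align*}
For $s,t,|x|=O(h)$, these functions solve the equations for $G$ and for $H$, respectively, up to an error $o(h)$. By finite speed of propagation, $S^h_HS^h_Gu_0(0)=\psi(h,0)+o(h^2)$. Exchanging $H$ and $G$ and subtracting, we get $h^2\{H,G\}(0,q)=o(h^2)$.

\subsection*{Sufficiency}
Assume that $\{H,G\}=0$ and that the frozen semigroups commute.\smallskip

\noindent\emph{Step 1: reduction to short times.}
It suffices to find, for each $R$, a time $T_R>0$ such that \eqref{comm} holds for $R$--Lipschitz data and $t,s\le T_R$. Indeed, for $c>0$ consider the set of Lipschitz functions $v$ with $\|S^h_Hv-v\|_\infty\le ch$ for all $h>0$, or equivalently for all small $h$. Its elements have a common Lipschitz constant $R$, since $H$ is admissible. The set is invariant under $S_H$. By short--time commutation and nonexpansiveness it is also invariant under $S_G$. So \eqref{comm} extends to all times on this set, by the semigroup property. Every Lipschitz datum belongs to the set for $c$ large.

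Fix $R$. Modify $H$ and $G$ for $|p|>R+2$ so that they have compact support. After replacing them by $tH$ and $sG$ with $t,s$ small, we may assume that their gradients are bounded by $1/3$. All the solutions below will be $(R+1)$--Lipschitz in space, so the modification has no effect. By density, we only need to prove $S^1_HS^1_Gu_0=S^1_GS^1_Hu_0$ for smooth $R$--Lipschitz $u_0$.\smallskip

\noindent\emph{Step 2: simultaneous exchanges.}
Fix $\delta>0$. Below, $C$ denotes constants depending only on $H,G,R$, and $C_\delta$ constants that may also depend on $\delta$. Let $N$ be large, and put $h:=1/N$, $\mathsf a:=S^h_H$ and $\mathsf b:=S^h_G$. Let $W$ be a word with $N$ letters $\mathsf a$ and $N$ letters $\mathsf b$. Let $W'$ be obtained by replacing all occurrences of $\mathsf{ab}$ by $\mathsf{ba}$ at once. We will show that
\begin{equation}\label{round}
\|Wu_0-W'u_0\|_\infty\le C\delta h+C_\delta h^2 .
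\end{equation}
Repeating this operation $2N-1$ times turns $\mathsf a^N\mathsf b^N$ into $\mathsf b^N\mathsf a^N$. So \eqref{round} gives the result, on letting $N\to\infty$ and then $\delta\to0$.

Choose a smooth, compactly supported $\Psi(x,p)$ with $|\Psi-\frac12F_x\cdot F_p|\le\delta$, and take $h$ so small that $h|D\Psi|\le1/3$. For parameters $\lambda\in[0,1]$ and $x\in\T^n$, define
$$
L^{\lambda,x}(r,y,p):=
\begin{cases}
(1-\lambda)G(y,p)+\lambda G(x,p)&\hbox{if }0\le r<h,\\
(1-\lambda)H(y,p)+\lambda H(x,p)&\hbox{if }h\le r<2h,\\
-\lambda h\Psi(x,p)&\hbox{if }2h\le r\le3h.
\end{cases}
$$
Set $T^\lambda\varphi(x):=v(3h,x)$, where $v(r,y)$ solves, with $\e=0$,
\begin{equation}\label{block}
\partial_rv+L^{\lambda,x}(r,y,D_yv)=\e\Delta_yv,\qquad v(0,\cdot)=\varphi .
\end{equation}
Then $T^0=\mathsf{ab}$. Since the frozen semigroups commute, the action of $T^1$ on $(R+1)$--Lipschitz functions is unchanged when $H$ and $G$ are exchanged. Let $W^\lambda$ be obtained from $W$ by replacing each $\mathsf{ab}$ by $T^\lambda$. By symmetry, it suffices to bound $\|W^1u_0-W^0u_0\|_\infty$ by the right-hand side of \eqref{round}.

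We regularize every factor of $W^\lambda$, including the single letters, by adding a viscosity $\e>0$ and mollifying $H,G$ at scale $\e$. The solutions are then smooth in $y$ and in the parameters. Each factor is nonexpansive. Since $|L_y|+|L_x|\le1/3$, the maximum principle shows that $T^\lambda$ raises the Lipschitz constant by at most $h$, and a single letter by at most $h/3$. The bound $R+1$ is therefore respected. As $\e\to0$, the regularized factors converge to the original ones uniformly on equi--Lipschitz sets, by the usual vanishing viscosity estimate \cite{CL84}. Below, $o(1)$ denotes quantities tending uniformly to $0$ with $\e$, for fixed $h$ and $\delta$.\smallskip

\noindent\emph{Step 3: estimate for one factor.}
Let $\varphi=\varphi_\lambda$ be the function to which a given factor $T^\lambda$ is applied, and let $\psi:=T^\lambda\varphi$. Fix $\lambda$ and $x$, and let $v$ solve \eqref{block}. Given a Brownian motion $(b_\rho)$ in $\R^n$, define for $\rho\in[0,3h]$
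$$
dY_\rho=-L_p\,d\rho+\sqrt{2\e}\,db_\rho,\qquad Y_0=x,\qquad P_\rho:=D_yv(3h-\rho,Y_\rho).
$$
Here and below, $L=L^{\lambda,x}$ and its derivatives are evaluated at $(3h-\rho,Y_\rho,P_\rho)$. Differentiating \eqref{block} in $y$, $x$ and $\lambda$ and applying It\^o's formula, we obtain
\begin{gather}
P_\rho=P_0+\int_0^\rho L_y\,d\rho'+M_\rho,\qquad D\psi(x)=P_0-\E\int_0^{3h}L_x\,d\rho,\label{ito1}\\
\partial_\lambda\psi(x)=\E\,\partial_\lambda\varphi(Y_{3h})-\E\int_0^{3h}\partial_\lambda L\,d\rho,\label{ito2}
\end{gather}
where $M$ is a bounded martingale with $M_0=0$. Put $Q:=\E|M_{3h}|^2$. Since $P_{3h}=D\varphi(Y_{3h})$, \eqref{ito1} yields
\begin{equation}\label{budget}
|D\psi(x)|^2\le\E|D\varphi(Y_{3h})|^2-Q+Ch,\qquad \E|P_\rho-P_0|^2\le2Q+2h^2 .
\end{equation}

Let $f$ be $\Psi$ or a first derivative of $H$ or $G$. It is bounded and uniformly continuous, uniformly in $\e$, so $|f(\zeta)-f(\zeta')|\le\delta+C_\delta|\zeta-\zeta'|^2$. Also $\E|Y_\rho-x|^2\le Ch^2+o(1)$. Hence
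$$
\E\sup_{y\in[x,Y_\rho]}|f(y,P_\rho)-f(x,P_0)|\le\kappa,\qquad\hbox{where }\kappa:=\delta+C_\delta(Q+h)+o(1).
$$
From now on, $\Psi$ and the derivatives of $H,G$ are evaluated at $(x,P_0)$. For $\rho\le h$ the drift of $Y$ is at most $C_\delta h$. Therefore, up to an error $Ch\kappa$ in $L^1$,
$$
x-Y_\rho=\begin{cases}(\rho-h)H_p&\hbox{if }h\le\rho\le2h,\\ hH_p+(\rho-2h)G_p&\hbox{if }2h\le\rho\le3h.\end{cases}
$$
On the three successive intervals of length $h$, the derivative $\partial_\lambda L$ equals
$$
-h\Psi(x,P_\rho),\qquad H(x,P_\rho)-H(Y_\rho,P_\rho),\qquad G(x,P_\rho)-G(Y_\rho,P_\rho).
$$
By the mean value theorem, $\E\int_0^{3h}\partial_\lambda L\,d\rho$ differs by at most $Ch^2\kappa$ from
$$
h^2\Big(-\Psi+\tfrac12H_x\cdot H_p+G_x\cdot H_p+\tfrac12G_x\cdot G_p\Big)
=h^2\Big(\tfrac12F_x\cdot F_p-\Psi+\tfrac12\{H,G\}\Big).
$$
By the choice of $\Psi$ and the involution hypothesis, this is at most $\delta h^2+o(1)$ in absolute value. So \eqref{ito2} gives, for a constant $A=C_\delta$,
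$$
|\partial_\lambda\psi(x)|\le\E|\partial_\lambda\varphi(Y_{3h})|+C\delta h^2+Ah^2(Q+h)+o(1).
$$
Add to this $Ah^2$ times the first inequality in \eqref{budget}. The terms in $Q$ cancel. With
$$
\mathcal M(\varphi):=\sup_{\T^n}\big(|\partial_\lambda\varphi|+Ah^2|D\varphi|^2\big),
$$
we conclude that
\begin{equation}\label{step}
\mathcal M(\psi)\le\mathcal M(\varphi)+C\delta h^2+C_\delta h^3+o(1).
\end{equation}
The same inequality holds when the factor is a single letter. In that case \eqref{ito1}--\eqref{budget} hold on $[0,h]$, with $L_x=0$ and $\partial_\lambda L=0$.\smallskip

\noindent\emph{Step 4: conclusion.}
The word $W^\lambda$ has at most $2/h$ factors, and $\mathcal M(u_0)\le Ah^2R^2$. Iterating \eqref{step}, we get
$$
\|\partial_\lambda W^\lambda u_0\|_\infty\le C\delta h+C_\delta h^2+o(1).
$$
Integrating in $\lambda$ and letting $\e\to0$ gives \eqref{round}.\qed

\end{document}
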